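\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\IAA}{\mathbf{IA}_0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the monotone Khintchine theorem]
{A short proof of Khintchine's limit theorem for monotone convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Soong and Hasebe that weak limits
of monotone convolution powers are monotonically infinitely divisible.
A single application of the Cauchy--Schwarz inequality bounds every
intermediate power in terms of the last one, and Helly's selection theorem
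then produces the roots.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of Khintchine's limit
theorem for additive monotone convolution $\rhd$. We write $\mathbf P(\R)$
for the Borel probability measures on $\R$ and $\Rightarrow$ for weak
convergence. A measure $\mu\in\mathbf P(\R)$ belongs to $\IAA(\rhd)$ if
\begin{equation}\label{eq:assumption}
\mu_n^{\rhd k_n}\Rightarrow\mu
\end{equation}
for some $\mu_n\in\mathbf P(\R)$ and some positive integers $k_n\to\infty$.
No moment condition or infinitesimality is required of the $\mu_n$.
The measure $\mu$ belongs to $\mathbf{ID}(\rhd)$, the class of
$\rhd$-infinitely divisible laws, if the equation $\nu^{\rhd p}=\mu$ has a
solution $\nu\in\mathbf P(\R)$ for each $p\in\N$.

In classical and in free probability the corresponding two classes agree
\cite{GK54,BP00}. In the monotone case, Anshelevich and Williams
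\cite{AW14} studied \eqref{eq:assumption} when $\mu$ is known in advance to
be infinitely divisible. The equality of the two classes was conjectured by
Franz, Hasebe, and Schlei{\ss}inger \cite[Conjecture~6.39]{FHS20} and was
recently proved by Soong and Hasebe \cite[Theorem~1.1]{SH26}.

\begin{theorem}[Soong--Hasebe]\label{thm:main}
The classes $\IAA(\rhd)$ and $\mathbf{ID}(\rhd)$ are equal.
\end{theorem}

The $n$th term of any sequence in $\mathbf{ID}(\rhd)$ can be written as
$\mu_n^{\rhd n}$. As observed in \cite{SH26}, the theorem therefore also
settles \cite[Conjecture~6.17]{FHS20}.

\begin{corollary}[Soong--Hasebe]
A weak limit of measures in $\mathbf{ID}(\rhd)$ lies in $\mathbf{ID}(\rhd)$.
\end{corollary}

The natural candidate for a $p$th root of $\mu$ is a limit of
$\mu_n^{\rhd\lfloor k_n/p\rfloor}$, and the difficulty is that these measures
might drift to infinity. To exclude this one must control an orbit
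$z_j=f^{\circ j}(z_0)$, $0\le j\le k_n$, of the reciprocal Cauchy transform
$f$ of $\mu_n$. The proof in \cite{SH26}, the only earlier one we know of,
applies the Schwarz--Pick lemma to $f-\mathrm{id}$. This compares each
increment $z_{j+1}-z_j$ with the next. The relative errors are then summed,
and a product estimate carries the comparison back to the first increment.

We apply the same inequality to $f^{\circ j}-\mathrm{id}$ instead. Since
$f^{\circ j}$ sends the pair $(z_0,z_1)$ to $(z_j,z_{j+1})$, each increment
is compared directly with the first, and there are no errors to accumulate.
The inequality itself has a three-line proof by Cauchy--Schwarz, which needs
no separate case for point masses. We also let $n\to\infty$ at each point
separately, so that no estimate uniform in $n$ and no tightness criterion is
required.

The plan of comparing increments with the first one and the choice of the
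candidate root are taken from \cite{SH26}. The monotonicity of $\Im z_j$ was
already exploited in \cite[Lemma~3.2]{AW14}. Evaluating
$f^{\circ j}-\mathrm{id}$ at $z$ and $f(z)$ is a classical device from
H.~Cartan's theory of groups of holomorphic maps and from the theory of
holomorphic semigroups; see \cite[Chapter~9]{Nar71} and \cite{RS98}. There
the intermediate iterates are assumed to be close to the identity, which in
our situation is the very thing to be proved. Our observation is that a bound
on the imaginary part of the last point of the orbit can replace this
assumption.

Section~\ref{sec:pre} fixes notation and proves the inequality just
mentioned. Section~\ref{sec:proof} contains the proof of
Theorem~\ref{thm:main}. The results of \cite{SH26} on general triangular
arrays and on the unit circle are not treated here.

\section{Preliminaries}\label{sec:pre}

The Cauchy transform of a finite positive measure $\lambda$ on $\R$ is the
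analytic function
\[
G_\lambda(z):=\int_\R\frac{\dd\lambda(s)}{z-s},\qquad z\in\C\setminus\R.
\]
By Stieltjes inversion, its restriction to the upper half-plane $\C^+$
determines $\lambda$. If $\lambda\ne0$, then $\Im G_\lambda<0$ on $\C^+$, so
the reciprocal Cauchy transform $F_\lambda:=1/G_\lambda$ maps $\C^+$ into
itself. Dominated convergence gives $iy\,G_\lambda(iy)\to\lambda(\R)$ as
$y\to+\infty$. Hence, for $\lambda\neq0$,
\begin{equation}\label{eq:mass}
\lambda(\R)=1
\quad\Longleftrightarrow\quad
F_\lambda(iy)-iy=o(y)\ \text{ as } y\to+\infty.
\end{equation}

Monotone convolution is the operation on $\mathbf P(\R)$ defined by
$F_{\lambda\rhd\kappa}=F_\lambda\circ F_\kappa$; see \cite{Mur00,Fra09}.
With the convention $\lambda^{\rhd0}:=\delta_0$, the reciprocal Cauchy
transform of $\lambda^{\rhd j}$ is thus the iterate $F_\lambda^{\circ j}$
for every $j\ge0$.

Vague convergence means convergence of the integrals of all continuous
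functions vanishing at infinity. Helly's selection theorem states that each
sequence in $\mathbf P(\R)$ has a subsequence converging vaguely to a
positive measure of mass at most $1$. If $\lambda_n\in\mathbf P(\R)$ converge
vaguely to $\lambda$, then
\begin{equation}\label{eq:cont}
G_{\lambda_n}(w_n)\longrightarrow G_\lambda(w)
\qquad\text{whenever } w_n\to w \text{ in } \C^+.
\end{equation}
Indeed, $s\mapsto 1/(w-s)$ vanishes at infinity, and it is the uniform limit
on $\R$ of the functions $s\mapsto1/(w_n-s)$.

The next lemma is the well-known Schwarz--Pick inequality for
$F_\lambda-\mathrm{id}$. We prove it directly.

\begin{lemma}\label{lem:CS}
For $\lambda\in\mathbf P(\R)$ and $z\in\C^+$, put
$v_\lambda(z):=\Im F_\lambda(z)/\Im z-1$. Then $v_\lambda\ge0$, and
\[
|F_\lambda(w)-F_\lambda(z)-(w-z)|
\le|w-z|\sqrt{v_\lambda(z)\,v_\lambda(w)},
\qquad z,w\in\C^+.
\]
\end{lemma}

\begin{proof}
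For nonreal $z$, the bounded function $X_z(s):=F_\lambda(z)/(z-s)-1$ has
mean zero under $\lambda$. For distinct nonreal $z$ and $w$, partial
fractions therefore give
\[
\int_\R X_zX_w\dd\lambda
=F_\lambda(z)F_\lambda(w)\,\frac{G_\lambda(z)-G_\lambda(w)}{w-z}-1
=\frac{F_\lambda(w)-F_\lambda(z)}{w-z}-1.
\]
The choice $w=\overline z$ shows that
$v_\lambda(z)=\int_\R|X_z|^2\dd\lambda\ge0$. The asserted bound is now the
Cauchy--Schwarz inequality for $X_z$ and $X_w$ (and is trivial if $z=w$).
\end{proof}

\section{Roots of limits of convolution powers}\label{sec:proof}

This section establishes Theorem~\ref{thm:main}. If
$\mu\in\mathbf{ID}(\rhd)$, then \eqref{eq:assumption} holds with $k_n=n$ and
with $\mu_n$ an $n$th root of $\mu$. The converse takes two steps.

\medskip
\noindent\textbf{Step~1: The last iterate controls the earlier ones.}
\emph{Let $\lambda\in\mathbf P(\R)$, $z\in\C^+$ and $k\in\N$ satisfy
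$\Im F_\lambda^{\circ k}(z)\le\frac32\Im z$. Then}
\begin{equation}\label{eq:key}
|F_\lambda^{\circ m}(z)-z|\le\frac{3m}{k}\,|F_\lambda^{\circ k}(z)-z|,
\qquad 0\le m\le k.
\end{equation}

Put $z_j:=F_\lambda^{\circ j}(z)$ and $d:=z_1-z_0$. Since $v_\lambda\ge0$,
\[
\Im z_0\le\Im z_1\le\dots\le\Im z_k\le\tfrac32\Im z_0.
\]
For $0\le j<k$, the map $F_{\lambda^{\rhd j}}$ sends $z_0$ to $z_j$ and $z_1$
to $z_{j+1}$. Hence $v_{\lambda^{\rhd j}}\le\frac12$ at both $z_0$ and $z_1$,
and Lemma~\ref{lem:CS} for the measure $\lambda^{\rhd j}$ gives
\[
|z_{j+1}-z_j-d|\le\tfrac12|d|.
\]
Summing over $0\le j<m$ yields $|z_m-z_0-md|\le\frac m2|d|$ for all $m\le k$.
In particular, $|z_m-z_0|\le\frac{3m}2|d|$ and $|z_k-z_0|\ge\frac k2|d|$,
which proves \eqref{eq:key}.

\medskip
\noindent\textbf{Step~2: Passage to the limit.}
Assume \eqref{eq:assumption} and put $F_n:=F_{\mu_n}$, so that
$F_n^{\circ k_n}\to F_\mu$ pointwise on $\C^+$. Fix $p\in\N$ and divide with
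remainder:
\[
k_n=pq_n+r_n,\qquad 0\le r_n<p.
\]
After passing to a subsequence, $\mu_n^{\rhd q_n}$ converges vaguely to some
measure $\nu$. We show that $\nu\in\mathbf P(\R)$ and $\nu^{\rhd p}=\mu$.

By \eqref{eq:mass}, there is $Y>0$ such that $\Im F_\mu(iy)<\frac32y$ for all
$y>Y$. Fix such a $y$. For all large $n$, Step~1 applies to $\lambda=\mu_n$,
$z=iy$ and $k=k_n$. Taking $m=q_n$ and $m=r_n$ in \eqref{eq:key}, and noting
that $q_n/k_n\le1$ and $r_n/k_n\to0$, we get
\begin{equation}\label{eq:two}
\limsup_{n\to\infty}|F_n^{\circ q_n}(iy)-iy|\le3|F_\mu(iy)-iy|,
\qquad
F_n^{\circ r_n}(iy)\longrightarrow iy.
\end{equation}

By the first relation, $G_\nu(iy)=\lim_n1/F_n^{\circ q_n}(iy)$ is nonzero.
Thus $\nu\neq0$, and
\[
|F_\nu(iy)-iy|\le3|F_\mu(iy)-iy|,\qquad y>Y.
\]
The right side is $o(y)$ as $y\to+\infty$, so $\nu\in\mathbf P(\R)$ by
\eqref{eq:mass}.

By \eqref{eq:cont}, $F_n^{\circ q_n}(w_n)\to F_\nu(w)\in\C^+$ whenever
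$w_n\to w$ in $\C^+$. We use this $p$ times, starting from the second
relation in \eqref{eq:two}, and obtain
\[
F_\mu(iy)
=\lim_{n\to\infty}(F_n^{\circ q_n})^{\circ p}\bigl(F_n^{\circ r_n}(iy)\bigr)
=F_\nu^{\circ p}(iy),\qquad y>Y.
\]
By the identity theorem, $F_\mu=F_{\nu^{\rhd p}}$ on $\C^+$, that is,
$\mu=\nu^{\rhd p}$. As $p$ was arbitrary, $\mu\in\mathbf{ID}(\rhd)$. \qed

\begin{remark}
On the way to Theorem~\ref{thm:main}, it is shown in \cite{SH26} that
\eqref{eq:assumption} forces $\mu_n\Rightarrow\delta_0$ and the tightness of
$\{\mu_n^{\rhd m}:0\le m\le k_n,\ n\in\N\}$. Both facts can be read off from
the argument above.

For the first, $m=1$ in \eqref{eq:key} gives $F_n(iy)\to iy$ for $y>Y$.
Every vague limit point of $(\mu_n)$ then has Cauchy transform $1/z$, and so
$\mu_n\Rightarrow\delta_0$.

For the second, suppose that the family is not tight. Each $n$ contributes
only finitely many measures, so along some subsequence there are
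$m_n\le k_n$ such that $\mu_n^{\rhd m_n}$ converges vaguely to a measure of
mass less than $1$. This is impossible, because the proof that
$\nu\in\mathbf P(\R)$ used no property of $q_n$ other than $0\le q_n\le k_n$.
\end{remark}

\section*{Statement on AI use}
This note, including its proofs, was produced by an AI system.

\end{document}
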